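\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Barycentric triangulations of volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This note originates in the work of Bertelson and Distexhe \cite{BD,Dis} on Eliashberg's project of a piecewise linear (PL) symplectic topology. A smooth form on a manifold $M$ is \emph{triangulated} by a Whitehead triangulation $h:|K|\to M$ if its pullback under $h$ is piecewise constant. Which forms can be triangulated, and in how many ways? Bertelson and Distexhe answer both questions for volume forms. Our purpose is to give a short proof of their theorem, the first one stated in \cite{BD}. Their results on jiggling and on approximation of symplectic forms are not discussed here.

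\smallskip

Several earlier works are close to the subject. The flow method is Moser's \cite{Mos}. Bruveris, Michor, Parusi\'nski and Rainer \cite{BMPR} extended it to manifolds with corners. They show that two volume forms of equal volume on a simplex differ by a diffeomorphism fixing the boundary if and only if they agree along the faces of codimension two. This condition is the obstacle to working one simplex at a time. On the PL side, Kuperberg \cite{Kup} proved that piecewise constant volume forms on a compact connected PL manifold are classified by their total volume; see also Henriques and Pak \cite{HP}. Finally, Guzm\'an and Neilan \cite{GN} solve $\Div V=f$ with zero boundary values on a stellarly subdivided simplex, for piecewise polynomial $f$ and $V$. Their fields are not required to be tangent to the subdivision, which is the property that will matter for us.

\smallskip

We prove the theorem in the following form.

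\begin{thm}\label{main}
Let $\Om$ be a volume form on a smooth $n$-manifold $M$, compact or not.
\begin{enumerate}
\item[(a)] Let $h:|K|\to M$ be a Whitehead triangulation and $K'$ the barycentric subdivision of $K$. There is a Whitehead triangulation $\ol h:|K'|\to M$, equal to $h$ on the $(n-1)$-skeleton of $K$, such that $\ol h^*\Om$ is constant on every $n$-simplex of $K$.
\item[(b)] If $g:|K|\to M$ and $h:|L|\to M$ both triangulate $\Om$, there is a PL homeomorphism $\psi:|K|\to|L|$ with $(h\circ\psi)^*\Om=g^*\Om$. It can be chosen so that $h\circ\psi$ is arbitrarily $C^0$-close to $g$.
\end{enumerate}
\end{thm}

In \cite{BD}, existence is obtained by making Moser's vector field \emph{vanish} near the skeleton of a subdivision. The form must therefore be made constant near that skeleton beforehand. This takes an induction over the skeleta, repeated stellar subdivisions and a parametric interpolation procedure.

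We keep from \cite{BD} the idea of subdividing each simplex $\sigma$ and fixing its boundary, but we omit this whole preparation. Inside $\sigma$, both $h^*\Om$ and the constant form are smooth across the new faces. Moser's field can thus be single-valued there without vanishing, and it need only be \emph{tangent} to these faces. For the barycentric subdivision, such a field is given by one recursive formula, equation \eqref{field} below.

\smallskip

The statement of uniqueness calls for a comment. Its conclusion is printed in \cite{BD} as $g=h\circ\psi$, and this cannot hold literally. Indeed, let $h$ be an affine triangulation of $(\R^2/\mathbb Z^2,dx\wedge dy)$ and let $S(x,y)=(x,y+\sin 2\pi x)$. Then $g=S\circ h$ also triangulates $dx\wedge dy$, whereas $h^{-1}\circ g$ is affine on no open set. What Section~3 of \cite{BD} proves, for closed $M$, is the equality of the pulled-back forms. Part (b) contains this, removes the compactness assumption, and gives the printed equality up to an arbitrarily small error. As in \cite{BD}, it rests on Whitehead's theorem and on transfers of volume between adjacent simplices. We use Kuperberg's transfer, written as a join so that no equation has to be solved.

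\smallskip

Section~\ref{defs} fixes the terminology and states the two classical results that we quote. Existence is proved in Section~\ref{exist} and uniqueness in Section~\ref{unique}. Section~\ref{conseq} recovers two corollaries of \cite{BD}.

\section{Definitions and notation}\label{defs}

\subsection{PL topology}

Simplices are closed, complexes are locally finite, and manifolds have no boundary unless otherwise stated. A \emph{facet} of a simplex is a face of codimension one. We write $A*B$ for a join, and $K'$ or $\sigma'$ for the barycentric subdivision of a complex $K$ or a simplex $\sigma$. Thus $\sigma'$ is the cone, from the barycenter of $\sigma$, over the subdivisions $F'$ of its facets $F$.

A map on a simplex is \emph{smooth} if it extends smoothly to a neighborhood in the affine span. A \emph{Whitehead triangulation} is a homeomorphism $h:|K|\to M$ that restricts to a smooth embedding on each simplex; $|K|$ is then a PL manifold. The following result is used only for uniqueness.

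\begin{thm}[Whitehead \cite{Whi}; see {\cite[\S10]{Mun}}]\label{W}
Let $g:|K|\to M$ and $h:|L|\to M$ be Whitehead triangulations of an oriented manifold. For every distance inducing the topology of $M$ and every $\varepsilon>0$, there is a PL homeomorphism $\varphi:|K|\to|L|$ such that $h\circ\varphi\circ g^{-1}$ is $\varepsilon$-close to the identity and preserves each component of $M$ with its orientation.
\end{thm}

The references provide arbitrarily fine $C^1$-approximations $g_1$, $h_1$ of $g$, $h$ for which $h_1^{-1}\circ g_1$ is a PL homeomorphism, and this is the map $\varphi$.

\subsection{Volume forms and vector fields}

A \emph{piecewise constant (PC) volume form} on an oriented PL $n$-manifold consists of a positive constant $n$-form on each $n$-simplex of some triangulation. Once the triangulation is fixed, the form is determined by the volumes of these simplices. The $\Om$-volume of a set $A$ is denoted by $\Om(A)$.

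On an oriented simplex we write volume forms as $\rho\,dx$, with $dx$ the Euclidean form and $\rho>0$. We shall use the \emph{Poincar\'e lemma with compact supports} \cite[\S4]{BT}: a smooth function of integral zero with compact support in the interior of a simplex is the divergence of a smooth vector field with compact support in that interior.

\begin{df}
Let $T$ be a subdivision of a simplex $\sigma$. A vector field $V$ on $\sigma$ is \emph{adapted} to $T$ if it vanishes on $\partial\sigma$ and if, for every simplex $\tau\in T$ of any dimension, $V|_\tau$ is smooth and parallel to $\tau$.
\end{df}

An adapted field is single-valued and continuous. Its divergence is computed separately on each top-dimensional simplex of $T$.

\section{Triangulating volume forms}\label{exist}

Two lemmas are needed. The first is Moser's argument for adapted fields.

\begin{lemma}\label{flow}
Let $\rho_0,\rho_1$ be smooth positive functions on an $n$-simplex $\sigma$. Suppose that $\rho_0-\rho_1=\Div V$ for a field $V$ adapted to a subdivision $T$. Then there is a homeomorphism $\varphi$ of $\sigma$ that fixes $\partial\sigma$ pointwise, restricts to a diffeomorphism of each simplex of $T$, and satisfies $\varphi^*(\rho_1dx)=\rho_0\,dx$.
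\end{lemma}

\begin{proof}
For $t\in[0,1]$, put $\rho_t=(1-t)\rho_0+t\rho_1$. The field $X_t=V/\rho_t$ is adapted to $T$. Fix an $n$-simplex $\tau\in T$ and extend $X_t|_\tau$ smoothly, with compact support, to the affine span of $\tau$. By tangency and uniqueness of integral curves, the set of times that a trajectory spends in a given open face of $\tau$ is open. Since $\tau$ is closed, a trajectory that meets $\tau$ stays in one open face for all $t$. The flow $\varphi_t$ thus restricts to a diffeomorphism of $\tau$ and of each of its faces.

On a common face of two simplices, the two flows integrate the same field, so they agree. They therefore define homeomorphisms $\varphi_t$ of $\sigma$, which fix $\partial\sigma$. On each $\tau$,
\[
\frac{d}{dt}\,\varphi_t^*(\rho_t\,dx)=\varphi_t^*\bigl((\rho_1-\rho_0+\Div(\rho_tX_t))\,dx\bigr)=0 .
\]
Take $\varphi=\varphi_1$.
\end{proof}

The second lemma supplies the fields. It is proved in Section~\ref{construction}.

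\begin{lemma}\label{div}
Let $f$ be a smooth function on an $n$-simplex $\sigma$, with integral zero over each $n$-simplex of $\sigma'$. Then $f=\Div V$ for a field $V$ adapted to $\sigma'$.
\end{lemma}

\subsection{Adjustment of the volumes}

\begin{prop}\label{simplex}
Let $\rho_0,\rho_1$ be smooth positive functions with the same integral on an $n$-simplex $\sigma$. There is a homeomorphism $\varphi$ of $\sigma$ that fixes $\partial\sigma$ pointwise, embeds each simplex of $\sigma'$ smoothly, and satisfies $\varphi^*(\rho_1dx)=\rho_0\,dx$.
\end{prop}

\begin{proof}
Choose a smooth positive function $\rho$ that equals $\rho_1$ near $\partial\sigma$ and has the same integral as $\rho_0$ over each $n$-simplex $\tau$ of $\sigma'$. To obtain one, multiply $\rho_1$ by a smooth positive function equal to $1$ near $\partial\sigma$, so that the total integral drops below every $\int_\tau\rho_0\,dx$. Then make up the deficit of each $\tau$ by adding a non-negative bump function supported in its interior.

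By the Poincar\'e lemma with compact supports, $\rho-\rho_1$ is the divergence of a field adapted to the trivial subdivision of $\sigma$. Lemma~\ref{flow} gives a diffeomorphism $\alpha$ of $\sigma$ with $\alpha^*(\rho_1dx)=\rho\,dx$. By Lemma~\ref{div}, $\rho_0-\rho$ is the divergence of a field adapted to $\sigma'$. Lemma~\ref{flow} gives a homeomorphism $\beta$, a diffeomorphism of each simplex of $\sigma'$, with $\beta^*(\rho\,dx)=\rho_0\,dx$. Both maps fix $\partial\sigma$, and we take $\varphi=\alpha\circ\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
On each $n$-simplex $\sigma$ of $K$, oriented by $h^*\Om$, write $h^*\Om=\rho_1dx$. Apply Proposition~\ref{simplex} with $\rho_0$ the mean value of $\rho_1$. The resulting maps fix the boundaries of the simplices, so together they form a homeomorphism $\varphi$ of $|K|$. Put $\ol h=h\circ\varphi$.
\end{proof}

\subsection{Construction of the vector field}\label{construction}

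We take the radial solution of $\Div V=f$, familiar from the usual Poincar\'e lemma, and subtract a divergence-free field with the same boundary values.

\begin{proof}[Proof of Lemma~\ref{div}]
We use induction on $n$. For $n=0$ the hypothesis says that $f=0$, and we take $V=0$. For $n\geq1$, place $\sigma$ in $\R^n$ with its barycenter at the origin. The function
\[
u(x)=\int_0^1 s^{n-1}f(sx)\,ds
\]
is smooth on $\sigma$, and
\[
\Div\bigl(u(x)\,x\bigr)=nu+x\cdot\nabla u=\int_0^1\frac{d}{ds}\bigl(s^nf(sx)\bigr)\,ds=f(x).
\]

Write each $x\neq0$ in $\sigma$ as $x=ry$, with $0<r\leq1$ and $y\in\partial\sigma$. On the cone over a facet $F$, away from $0$, the pair $(r,y)$ is a smooth system of coordinates, and $dx=c_F\,r^{n-1}dr\,dy$ for a constant $c_F>0$. Hence, for each $(n-1)$-simplex $\tau$ of $F'$,
\[
c_F\int_\tau u\,dy=\int_{0*\tau}f\,dx=0 .
\]
By induction, $u|_F$ is the divergence in $F$ of a field adapted to $F'$. These fields vanish on the boundaries of the facets, so they form a single field $W$ on $\partial\sigma$.

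Choose a smooth function $\chi$ on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and set
\begin{equation}\label{field}
V(x)=u(x)\,x-Z(x),\qquad
Z(ry)=r^{1-n}\bigl(\chi(r)\,u(y)\,y-\chi'(r)\,r\,W(y)\bigr),
\end{equation}
with $Z(0)=0$.

\emph{The field $V$ is adapted.} At $r=1$ we have $Z(y)=u(y)\,y$, so $V$ vanishes on $\partial\sigma$. It also vanishes at $0$. The remaining simplices of $\sigma'$ are the cones $0*\tau$, with $\tau$ in some $F'$. On such a cone $V$ is smooth, because $W|_\tau$ is smooth and $Z$ vanishes near $0$. It is parallel to the cone, because $y$ and $W(y)$ are.

\emph{Its divergence is $f$.} On the cone over $F$, the vectors $y$ and $rW(y)$ at the point $ry$ have components $(1,0)$ and $(0,W(y))$ in the coordinates $(r,y)$. Thus $r^{n-1}Z$ has components $\bigl(\chi(r)u(y),\,-\chi'(r)W(y)\bigr)$, and
\[
r^{n-1}\Div Z=\chi'(r)\,u(y)-\chi'(r)\,\Div_F W(y)=0 .
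\]
Therefore $\Div V=f$.
\end{proof}

\section{Uniqueness of the triangulation}\label{unique}

\subsection{Closed manifolds}

Whitehead's theorem reduces the question to a PL version of Moser's theorem. That statement and the transfer map in its proof are due to Kuperberg \cite[Theorem~3]{Kup}. We give the argument in full.

\begin{prop}\label{PL}
Let $P$ be a compact connected oriented PL $n$-manifold, possibly with boundary, and let $\Om_0,\Om_1$ be PC volume forms on $P$ with the same total volume. There is a PL homeomorphism $\psi$ of $P$, fixing $\partial P$ pointwise, with $\psi^*\Om_1=\Om_0$.
\end{prop}

\begin{proof}
Fix a triangulation on whose simplices both forms are constant.

Suppose first that the forms differ only on two $n$-simplices $\sigma=a*\theta$ and $\tau=b*\theta$ with a common facet $\theta$. Let $m$ be the volume of $\sigma\cup\tau$ for either form, let $p_i=\Om_i(\sigma)/m$, and let $c$ be the barycenter of $\theta$. For $i=0,1$, subdivide $[0,1]$ at $p_i$ and consider the PL homeomorphism
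\[
J_i:[0,1]*\partial\theta\longrightarrow\sigma\cup\tau
\]
that sends $0,p_i,1$ to $a,c,b$, is the identity on $\partial\theta$, and is affine on each simplex of the subdivided join. Let $\gamma$ be one of the $n$ facets of $\theta$ (empty if $n=1$). The simplices $[0,p_i]*\gamma$ and $[p_i,1]*\gamma$ occupy the fractions $p_i$ and $1-p_i$ of $[0,1]*\gamma$. Their images have $\Om_i$-volumes $p_im/n$ and $(1-p_i)m/n$. So $J_i^*\Om_i$ is the constant form of volume $m/n$ on $[0,1]*\gamma$, for both values of $i$. Moreover $J_0=J_1$ on $\{0,1\}*\partial\theta$. Hence $J_1\circ J_0^{-1}$, extended by the identity, is the required map.

In general, list the volumes of the $n$-simplices as the coordinates of a vector, in a basis $(e_\sigma)$. The volume forms that are constant on each simplex and have the given total volume then make up a convex open subset $C$ of an affine hyperplane. Call two of them equivalent if the conclusion holds for them. By the first case, two points of $C$ are equivalent if they differ by a multiple of $e_\sigma-e_\tau$, where $\sigma$ and $\tau$ share a facet. As $P$ is a connected manifold, these vectors span the direction of the hyperplane. Every equivalence class is therefore open in $C$, and since $C$ is connected there is only one.
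\end{proof}

For closed $M$, take $\varphi$ from Theorem~\ref{W}. The PC volume forms
\begin{equation}\label{forms}
\Om_0=g^*\Om,\qquad \Om_1=\varphi^*h^*\Om
\end{equation}
give the same volume to each component of $|K|$. Proposition~\ref{PL} provides $\psi_0$ with $\psi_0^*\Om_1=\Om_0$, and $\psi=\varphi\circ\psi_0$ satisfies $(h\circ\psi)^*\Om=g^*\Om$. This completes the proof of the theorem as established in \cite{BD}.

\subsection{Open manifolds and approximation}

To obtain the rest of (b), we apply Proposition~\ref{PL} in small stars. Correcting volumes locally to keep $C^0$-control is familiar in the smooth setting (see for instance \cite{Oh}), and the coloring below is a standard fragmentation device.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix a distance on $M$ and $\varepsilon>0$. Subdivide $K$ so that $g^*\Om$ is constant on each simplex and the image of each simplex has diameter less than $\varepsilon$. Then replace $K$ by its barycentric subdivision, and color each vertex by the dimension of the simplex of which it is the barycenter. Every $n$-simplex has exactly one vertex of each color $0,\dots,n$. The closed stars $B_v$ of the vertices $v$ of one color are thus PL balls that cover $|K|$ and meet only along their boundaries.

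Let $\lambda_v$ be the barycentric coordinate of $v$ and put $A_v=\{\lambda_v=\max_w\lambda_w\}$. The sets $A_v\subset B_v$ cover $|K|$ and overlap in null sets, and $\lambda_v\geq1/(n+1)$ on $A_v$. Apply Theorem~\ref{W} to the distance $\max_v|\lambda_v(x)-\lambda_v(y)|$, carried to $M$ by $g$. We obtain $\varphi$ such that $\Phi=g^{-1}\circ h\circ\varphi$ changes each $\lambda_v$ by less than $1/(n+1)$. Then $\Phi^{-1}(A_v)\subset B_v$. The forms \eqref{forms} satisfy $\Om_1(\Phi^{-1}(A))=\Om_0(A)$ for every Borel set $A$, both sides being $\Om(g(A))$.

Take a subdivision $T$ of $K$ on whose simplices $\Om_1$ is constant. Let $\delta_v$ be the $n$-form that is constant on each $n$-simplex $\tau\in T$, with
\[
\int_\tau\delta_v=\Om_1\bigl(\tau\cap\Phi^{-1}(A_v)\bigr)-\Om_0(\tau\cap A_v).
\]
It is supported in $B_v$ and has total integral zero. The sum of all the $\delta_v$ is $\Om_1-\Om_0$, and their sum $\delta$ over any set of vertices satisfies $-\Om_0\leq\delta\leq\Om_1$.

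Starting from $\Om_0$, add $\frac12\sum_{v\text{ of color }k}\delta_v$ for $k=0,\dots,n$ in turn, and then do so a second time. This leads to $\Om_1$ in $2n+2$ steps. Each intermediate form is of the type $\Om_0+\frac12\delta$ or $\Om_1-\frac12\delta$, and so is positive. A step of color $k$ does not change the volume of any star $B_v$ of that color. By Proposition~\ref{PL}, applied in all these stars at once, the forms before and after the step differ by a PL homeomorphism of $|K|$ that preserves each of these stars.

Composing these homeomorphisms gives $\psi_0$ with $\psi_0^*\Om_1=\Om_0$, so $\psi=\varphi\circ\psi_0$ satisfies $(h\circ\psi)^*\Om=g^*\Om$. Finally, $h\circ\psi=g\circ\Phi\circ\psi_0$. The map $\Phi$ and each of the $2n+2$ factors of $\psi_0$ move every point within a star, whose image under $g$ has diameter less than $2\varepsilon$. Hence $h\circ\psi$ is $(4n+6)\varepsilon$-close to $g$.
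\end{proof}

\section{Two consequences}\label{conseq}

The following statements from Section~4 of \cite{BD} now follow directly. In both, $M$ is closed, connected and oriented, $h:|K|\to M$ is a Whitehead triangulation, and $\Om_1$ is a PC volume form on $|K|$ for the induced orientation.

\begin{cor}\label{prescribed}
If $\Om$ is a positive smooth volume form on $M$ with the same total volume as $\Om_1$, then $\Om_1=\tilde h^*\Om$ for a Whitehead triangulation $\tilde h$ defined on a subdivision of $K$.
\end{cor}

\begin{proof}
Take $\ol h$ from Theorem~\ref{main}(a). Proposition~\ref{PL} gives a PL homeomorphism $\psi$ with $\psi^*\ol h^*\Om=\Om_1$. Put $\tilde h=\ol h\circ\psi$.
\end{proof}

\begin{cor}
The form $\Om_1$ is the pullback of a smooth volume form on $M$ under a Whitehead triangulation.
\end{cor}

\begin{proof}
Rescale any positive smooth volume form so that Corollary~\ref{prescribed} applies.
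\end{proof}

\begin{thebibliography}{BMPR18}

\bibitem[BD21]{BD}
M.~Bertelson and J.~Distexhe.
\newblock PL approximations of symplectic manifolds.
\newblock arXiv:2112.10118, 2021.

\bibitem[BMPR18]{BMPR}
M.~Bruveris, P.~W. Michor, A.~Parusi\'nski and A.~Rainer.
\newblock Moser's theorem on manifolds with corners.
\newblock {\em Proc. Amer. Math. Soc.}, 146:4889--4897, 2018.

\bibitem[BT82]{BT}
R.~Bott and L.~W. Tu.
\newblock {\em Differential Forms in Algebraic Topology}.
\newblock Springer, 1982.

\bibitem[Dis19]{Dis}
J.~Distexhe.
\newblock {\em Triangulating symplectic manifolds}.
\newblock PhD thesis, Universit\'e libre de Bruxelles, 2019.

\bibitem[GN17]{GN}
J.~Guzm\'an and M.~Neilan.
\newblock Inf-sup stable finite elements on barycentric refinements producing divergence-free approximations in arbitrary dimensions.
\newblock arXiv:1710.08044, 2017.

\bibitem[HP04]{HP}
A.~Henriques and I.~Pak.
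\newblock Volume-preserving PL-maps between polyhedra.
\newblock Preprint, 2004.

\bibitem[Kup96]{Kup}
G.~Kuperberg.
\newblock A volume-preserving counterexample to the Seifert conjecture.
\newblock {\em Comment. Math. Helv.}, 71:70--97, 1996. arXiv:math/9504230.

\bibitem[Mos65]{Mos}
J.~Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem[Mun66]{Mun}
J.~R. Munkres.
\newblock {\em Elementary Differential Topology}, revised edition.
\newblock Annals of Mathematics Studies 54, Princeton University Press, 1966.

\bibitem[Oh06]{Oh}
Y.-G. Oh.
\newblock $C^0$-coerciveness of Moser's problem and smoothing area preserving homeomorphisms.
\newblock arXiv:math/0601183, 2006.

\bibitem[Whi40]{Whi}
J.~H.~C. Whitehead.
\newblock On $C^1$-complexes.
\newblock {\em Ann. of Math.}, 41:809--824, 1940.

\end{thebibliography}
\end{document}
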